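\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath}
\title{Statistics of neutrinos and the double beta decay\\ of two separated nuclei}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If neutrinos are partly bosonic, the two time orderings of the beta decays of two different nuclei do not cancel. A stable nucleus can then decay at the expense of the energy released by a radioactive one. We calculate this process in the model of mixed statistics used to analyze the two-neutrino double beta decay, and in the same order of perturbation theory. The rate does not depend on the distance between the nuclei, and it is fixed by measured $ft$ values and activities. The gallium solar neutrino data, with $^{106}$Rh in power reactors as the source of energy, restrict the bosonic fraction to $\sin^2\chi<3\cdot10^{-27}$. The best previous limit, from NEMO-3, is $0.27$. We also show that the rates in this model are linear in $\sin^2\chi$ and not quadratic, as has been assumed. This alone turns the NEMO-3 limit into $0.074$. If the quadratic formula is retained, the gallium bound reads $\sin^2\chi<6\cdot10^{-14}$.
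\end{abstract}

\section{Introduction}

Must two neutrinos come from the same nucleus in order to reveal their statistics? Commutation relations contain no length, so one may expect that they need not. In this paper we show that this is so, and use it to strengthen the bound on bosonic neutrinos by many orders of magnitude.

Bose statistics for neutrinos was considered in connection with cosmology in refs.~\cite{gri,dosm,hansen}. Dolgov and Smirnov~\cite{dosm} proposed to test it in the two-neutrino double beta decay ($2\nu\beta\beta$-decay). The detailed theory was given by Barabash, Dolgov, Dvornick\'y, \v Simkovic and Smirnov~\cite{bar}. They described the bosonic fraction by a parameter $\sin^2\chi$, wrote the decay rate as
\begin{equation}
W=\cos^4\chi\,W_f+\sin^4\chi\,W_b ,
\label{old}
\end{equation}
where $W_f$ and $W_b$ are the rates for pure fermions and pure bosons, and obtained $\sin^2\chi<0.6$. (They also found $0.06$ from the half-life of $^{116}$Cd, but did not adopt it because the determinations of the matrix element disagreed.) The full NEMO-3 data on $^{100}$Mo later gave
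\begin{equation}
\sin^2\chi<0.27\qquad(90\%~{\rm C.L.})
\label{nemolim}
\end{equation}
\cite{nemo}, which is, to our knowledge, the best existing limit. For a review see ref.~\cite{rev}.

Cosmology is not more restrictive. The analysis of ref.~\cite{salas} disfavours pure bosons at less than $2\sigma$. Their whole contribution to the radiation density, $\Delta N_{\rm eff}=0.43$, is only four times the recent upper limit~\cite{hill}.

It is known that the weak Hamiltonian with a bosonic neutrino is not a bosonic operator, so that locality is lost~\cite{dolgov}. Greenberg and Hilborn~\cite{gh} \emph{required} the Hamiltonian to be effectively bosonic, and argued from this that the bound $1.7\cdot10^{-26}$ for electrons~\cite{rs} carries over to almost all particles. The scenario of refs.~\cite{dosm,bar}, with normal electrons and anomalous neutrinos, gives up this requirement and is not constrained by that argument. We do not impose the requirement either. Instead we calculate an observable consequence of its failure, the process
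\begin{equation}
A+B\to A'+B'+2e^-+2\bar\nu .
\label{process}
\end{equation}
Here $A$ is a stable nucleus, and $B$ is a distant $\beta^-$ emitter, which we call the donor. For fermionic neutrinos the amplitude of (\ref{process}) vanishes. A similar cancellation is familiar from the two-photon excitation of two non-interacting atoms~\cite{optics}. For partly bosonic neutrinos the amplitude survives, and radiochemical detectors are extremely sensitive to it. The use of these detectors to limit forbidden $A\to A'$ transitions is borrowed from tests of charge conservation~\cite{nbg}. We know of no earlier calculation of the process (\ref{process}).

In sect.~2 we recall the model and correct eq.~(\ref{old}). In sect.~3 we derive the rate of (\ref{process}) and state the assumptions involved. The rate is evaluated for $A={}^{71}$Ga in sect.~4. The bounds are obtained in sect.~5, and sect.~6 contains the conclusions. We put $\hbar=c=1$.

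\section{Emission of two partly bosonic neutrinos}

In the model of refs.~\cite{bar,dolgov} the antineutrino emitted in the mode $k$ is created by the operator
\begin{equation}
a_k^+=c\,f_k^++s\,b_k^+ ,\qquad c=\cos\delta,\quad s=\sin\delta .
\end{equation}
The $f$ are Fermi operators, the $b$ are Bose operators, and
\begin{equation}
f^+b^+=e^{i\phi}\,b^+f^+ ,\qquad f\,b^+=e^{-i\phi}\,b^+f ,
\label{alg}
\end{equation}
together with the conjugate relations. The bosonic fraction is defined by
\begin{equation}
\sin^2\chi=s^4+c^2s^2(1+\cos\phi),\qquad
\cos^2\chi=c^4+c^2s^2(1-\cos\phi).
\label{chi}
\end{equation}
The algebra is realized in an ordinary Fock space with positive metric by
\begin{equation}
b_k=e^{i\phi N_f}\,b_{0k},
\label{klein}
\end{equation}
where $N_f$ is the total number of $f$ quanta and the Bose operators $b_0$ commute with $f$ and $f^+$. Probabilities are therefore unambiguous.

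By eq.~(\ref{alg}) the two-particle state is
\begin{equation}
|k,l\rangle\equiv a_k^+a_l^+|0\rangle=
\left[c^2f_k^+f_l^++s^2b_k^+b_l^+
+cs\left(f_k^+b_l^++e^{-i\phi}f_l^+b_k^+\right)\right]|0\rangle .
\end{equation}
Its $ff$, $bb$ and $fb$ parts are mutually orthogonal. Adding their contributions we find
\begin{equation}
\langle k',l'|k,l\rangle=\delta_{kk'}\delta_{ll'}-\kappa\,\delta_{kl'}\delta_{lk'},
\qquad
\kappa=c^4-s^4-2c^2s^2\cos\phi=1-2\sin^2\chi .
\label{gram}
\end{equation}
The second-order rates depend on the statistics only through this scalar product. They therefore apply also to quons~\cite{quon}, with $q=-\kappa$.

Consider any process in which two antineutrinos are emitted. For a fixed state of the other particles, perturbation theory gives a vector $|\Psi\rangle=\sum\psi(k,l)|k,l\rangle$. The function $\psi$ does not depend on the statistics, because no neutrino operators have been interchanged. Let $\psi_+$ and $\psi_-$ be its symmetric and antisymmetric parts. According to (\ref{gram}), the probability summed over the unobserved antineutrinos is
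\begin{equation}
\langle\Psi|\Psi\rangle=(1+\kappa)\sum|\psi_-|^2+(1-\kappa)\sum|\psi_+|^2 .
\end{equation}
The values $\kappa=1$ and $\kappa=-1$ define $W_f$ and $W_b$. Hence
\begin{equation}
W=\cos^2\chi\,W_f+\sin^2\chi\,W_b .
\label{new}
\end{equation}
This holds for the total rate and for all electron distributions.

The origin of the difference from (\ref{old}) is simple. The projection $\langle k,l|\Psi\rangle=2\cos^2\chi\,\psi_-+2\sin^2\chi\,\psi_+$ agrees with the amplitude of ref.~\cite{bar}, and eq.~(\ref{old}) follows if one sums its square over the pairs $k,l$. But for $|\kappa|<1$ the operator $\frac12\sum|k,l\rangle\langle k,l|$ is not a projector: its nonzero eigenvalues are $\cos^2\chi$ and $\sin^2\chi$. As a check, take two successive real beta decays which emit antineutrinos into orthogonal wave packets. Then $\sum|\psi_\pm|^2=1/2$. The probability that both decays eventually occur is 1 according to (\ref{new}), whereas (\ref{old}) gives $\cos^4\chi+\sin^4\chi<1$.

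Our main result does not depend on this correction. All the bounds below are bounds on the coefficient of $W_b$, and we shall quote them for both formulas.

The other effect of the statistics can be seen from the energy denominators. For a given pairing of the electrons with the antineutrinos there are two time orderings, with denominators $D_1$ and $D_2$. They enter the amplitudes as~\cite{dosm,bar}
\begin{equation}
K^f=\frac1{D_1}+\frac1{D_2},\qquad K^b=\frac1{D_1}-\frac1{D_2}.
\label{K}
\end{equation}
In a single nucleus $D_1\approx D_2$. The bosonic term is then small, and it has to be found under a large fermionic signal. For two independent nuclei energy conservation gives $D_2=-D_1$. Now $K^f=0$ and $K^b=2/D_1$, so that only the bosonic term remains.

\section{Rate of the two-nucleus decay}

\subsection{One pair of nuclei}

Let the nuclei $X=A,B$ be at rest at the points $\vec x_A$ and $\vec x_B$, and let $Q_X$ be the energy release in the transition $X\to X'$. We take $Q_A=-\Delta<0$ and $Q_B>\Delta$. The relevant part of the standard beta decay Hamiltonian in the interaction picture is $H_A+H_B$, where
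\begin{equation}
H_X(t)=\sum_{p,k}M_X(p,k)\,e^{i(T_p+E_k-Q_X)t}\;e_p^+a_k^+\,|X'\rangle\langle X|+{\rm h.c.}
\end{equation}
Here $e^+_p$ creates an ordinary fermionic electron with kinetic energy $T_p$, and $E_k$ is the antineutrino energy. The position of the nucleus enters $M_X$ only through the phase $\exp[-i(\vec p+\vec k)\cdot\vec x_X]$. Sums over final and averages over initial nuclear spins are implied. We define
\begin{equation}
\Gamma_X(Q)=2\pi\sum_{p,k}|M_X(p,k)|^2\,\delta(T_p+E_k-Q).
\label{GX}
\end{equation}
This is the rate which the single beta decay would have if its energy release were $Q$.

Let $A$ emit the leptons $(p,k)$ and $B$ the leptons $(p',l)$. We denote
\begin{equation}
P_A=e_p^+a_k^+,\quad P_B=e_{p'}^+a_l^+,\quad
\omega_A=T_p+E_k-Q_A,\quad \omega_B=T_{p'}+E_l-Q_B .
\end{equation}
The second-order term of the $S$-matrix produces the state
\begin{equation}
|\Psi\rangle=-\int dt\,dt'\left[\theta(t-t')H_A(t)H_B(t')+\theta(t'-t)H_B(t')H_A(t)\right]|AB\rangle .
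\label{dyson}
\end{equation}
The transition operators of different nuclei commute, and
\begin{equation}
\int dt\,dt'\,\theta(t-t')\,e^{i\omega_At+i\omega_Bt'}=\frac{2\pi\delta(\omega_A+\omega_B)}{i\omega_B}.
\end{equation}
No pole is encountered, since $-\omega_B=\omega_A\ge\Delta$. Therefore
\begin{eqnarray}
|\Psi\rangle&=&2\pi i\sum M_AM_B\,\delta(\omega_A+\omega_B)
\left(\frac{P_AP_B}{\omega_B}+\frac{P_BP_A}{\omega_A}\right)|A'B'\rangle
\nonumber\\
&=&-2\pi i\sum \frac{M_AM_B}{\omega_A}\,\delta(\omega_A+\omega_B)\,[P_A,P_B]\,|A'B'\rangle .
\label{psi}
\end{eqnarray}
The electron operators anticommute with each other, so
\begin{equation}
[P_A,P_B]=\pm\,e_p^+e_{p'}^+\,\{a_k^+,a_l^+\}.
\end{equation}
The overall sign depends on whether $e^+$ commutes or anticommutes with $a^+$, and is irrelevant. From (\ref{alg}),
\begin{equation}
\{a_k^+,a_l^+\}=2s^2\,b_k^+b_l^++cs\,(1+e^{-i\phi})\left(f_k^+b_l^++f_l^+b_k^+\right).
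\label{anti}
\end{equation}
Acting on a normalized state in which the modes $k\ne l$ are empty, this operator gives a vector with the squared norm
\begin{equation}
4s^4+4c^2s^2(1+\cos\phi)=4\sin^2\chi .
\label{norm}
\end{equation}
The same value, $2(1-\kappa)$, follows from (\ref{gram}). Thus the process (\ref{process}) is governed by exactly the combination (\ref{chi}) of $\delta$ and $\phi$ that appears in the $2\nu\beta\beta$-decay.

The norm of (\ref{psi}) contains a direct term, in which each lepton is assigned to the same nucleus in the amplitude and in its conjugate. In this term the position-dependent phases cancel. In the remaining terms two or four leptons are interchanged between the nuclei. Each interchanged lepton carries a phase such as $\exp[i\vec k\cdot(\vec x_A-\vec x_B)]$, whose angular average is of order $1/(kr)$, where $r=|\vec x_A-\vec x_B|$. At macroscopic distances these terms are negligible. The probability per unit time is then
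\begin{equation}
W_{AB}=8\pi\sin^2\chi\sum\frac{|M_A|^2|M_B|^2}{\omega_A^2}\,\delta(\omega_A+\omega_B).
\end{equation}
Writing $\delta(\omega_A+\omega_B)=\int d\omega\,\delta(\omega_A-\omega)\delta(\omega_B+\omega)$ and using (\ref{GX}), we obtain
\begin{equation}
W_{AB}=\frac{2}{\pi}\,\sin^2\chi\int_\Delta^{Q_B}\frac{d\omega}{\omega^2}\;
\Gamma_A(\omega-\Delta)\,\Gamma_B(Q_B-\omega).
\label{pair}
\end{equation}
The variable $\omega$ is the energy which $A$ receives from $B$. Eq.~(\ref{pair}) has the form (\ref{new}) with $W_f=0$. The prescription (\ref{old}) would only replace $\sin^2\chi$ by $\sin^4\chi$.

The rate (\ref{pair}) does not contain $r$. No particle travels from $B$ to $A$, so shielding has no effect. The rate also does not depend on the frame in which the time ordering is defined. A change of this frame replaces $t-t'$ in the $\theta$-functions of (\ref{dyson}) by $t-t'-d$, with $d=\vec v\cdot(\vec x_A-\vec x_B)$. Both terms of (\ref{psi}) then acquire the same phase $e^{i\omega_Ad}$.

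\subsection{Many donors}

Decays of different donors lead to orthogonal final states, so their rates add. Let $N_B$ donors have the activity $R=N_B\Gamma_B(Q_B)$ in the branch considered. The rate of the induced decay of one nucleus $A$ is
\begin{equation}
W_{\rm ind}=\frac{2}{\pi}\,R\,\sin^2\chi\int_\Delta^{Q_B}\frac{d\omega}{\omega^2}\;
\Gamma_A(\omega-\Delta)\,g(\omega),
\qquad g(\omega)=\frac{\Gamma_B(Q_B-\omega)}{\Gamma_B(Q_B)} .
\label{ind}
\end{equation}
For an allowed transition the nuclear matrix element of the donor cancels in $g$. Other donors, other branches and excited states of $A'$ give positive contributions. Any subset of them therefore gives a lower bound on the rate.

The coefficient in (\ref{ind}) can be checked with a simple picture. For pure bosons every decay of a donor reverses the sign of the emission amplitude of $A$. Random reversals at the rate $R$ give the correlation function $e^{-2R|t|}$. Its spectrum is a Lorentzian with the wing $2R/(\pi\omega^2)$. This is the kernel of (\ref{ind}) for $\sin^2\chi=1$ and $\omega\ll Q_B$, where $g\to1$.

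Many donors decay during an experiment, but this does not invalidate (\ref{ind}). Earlier decays do not matter, because (\ref{anti}) is an operator identity and (\ref{norm}) holds whatever the occupation of the other modes. Later decays act unitarily and do not change the probability of finding $A'$. What matters is a decay of a further donor between the two vertices, which are separated by a time $1/\omega\le1/\Delta$. The relative correction is thus of order
\begin{equation}
\frac{R}{\Delta}=0.03\;\frac{R}{10^{19}~{\rm s}^{-1}}\;\frac{0.23~{\rm MeV}}{\Delta}
\label{small}
\end{equation}
or less, for all $\delta$ and $\phi$. We shall use only sets of donors with $R\le10^{19}~{\rm s}^{-1}$.

\subsection{Assumptions}

We have used: i) the commutation relations of sect.~2; ii) the standard weak Hamiltonian, with normal electrons and nucleons; iii) the second order of the time-ordered expansion, with the measured masses and couplings. The limits of refs.~\cite{bar,nemo} rest on the same three assumptions.

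Assumption iii) means that unrelated weak processes elsewhere, real or virtual, do not disturb the amplitude between its two vertices. In a nonlocal theory this is not automatic. We do not prove it, and no complete field theory of partly bosonic neutrinos is known in which it could be examined. It is, however, no stronger for two nuclei than for one. In the representation (\ref{klein}) remote processes enter a vertex only through signs and phases which depend on the total numbers of leptons at that moment. These factors do not depend on the position of the vertex. They are the same for two neutrons 1~fm apart and 1000~km apart, and in both cases the vertices are separated by a time of order $1~{\rm MeV}^{-1}$.

\section{Characteristics of the induced decay of $^{71}$Ga}

For the ground state transition $^{71}{\rm Ga}(3/2^-)\to{}^{71}{\rm Ge}(1/2^-)$ the threshold is $\Delta=0.2325$~MeV. The matrix element is known from the electron capture in $^{71}$Ge, for which $\log ft=4.35$ (see the review~\cite{egh}). Including the ratio $4/2$ of the spin weights, we have
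\begin{equation}
(ft)_A=2\cdot10^{4.35}~{\rm s}=4.5\cdot10^4~{\rm s}.
\end{equation}
No nuclear model is needed.

For an allowed transition with the energy release $Q=um_e$,
\begin{equation}
\Gamma(Q)=\frac{\ln2}{ft}\int_1^{1+u}F(Z,E)\,pE\,(1+u-E)^2\,dE ,
\label{allowed}
\end{equation}
where $E$ and $p$ are in units of $m_e$, and $Z$ is the charge of the daughter. We use the Primakoff--Rosen form of the Coulomb factor, $F=2\pi\alpha ZE/p$~\cite{pr}, and allow for its error below. Then
\begin{equation}
\Gamma(Q)=\frac{2\pi\alpha Z\ln2}{ft}\,h(u),\qquad
h(u)=2\,\frac{u^3}{3!}+4\,\frac{u^4}{4!}+4\,\frac{u^5}{5!}.
\end{equation}
Let $x_0=\Delta/m_e=0.455$, $y=Q_B/m_e$ and $L=y-x_0$. With $Z=32$ and $1/m_e=1.288\cdot10^{-21}$~s, eq.~(\ref{ind}) becomes
\begin{equation}
W_{\rm ind}=\frac{4\alpha Z\ln2}{m_e\,(ft)_A}\,R\,J\sin^2\chi=1.85\cdot10^{-26}\,R\,J\sin^2\chi ,
\label{num}
\end{equation}
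\begin{equation}
J=\frac1{h(y)}\int_{x_0}^{y}\frac{dx}{x^2}\,h(x-x_0)\,h(y-x).
\label{J}
\end{equation}
The weight $h(x-x_0)h(y-x)$ is symmetric about the point $(x_0+y)/2$, and the function $1/x^2$ is convex. By Jensen's inequality,
\begin{equation}
J\ge\frac{4\,I(L)}{(x_0+y)^2\,h(y)},\qquad I(L)=\int_0^Lh(u)\,h(L-u)\,du .
\label{jensen}
\end{equation}
The convolution of $u^m/m!$ and $u^n/n!$ is $L^{m+n+1}/(m+n+1)!$. This gives
\begin{equation}
I(L)=\frac{L^7}{1260}\left(1+\frac L2+\frac{L^2}9+\frac{L^3}{90}+\frac{L^4}{1980}\right),
\end{equation}
which is the familiar phase space polynomial of the $2\nu\beta\beta$-decay.

The full Coulomb factor differs from the one used here by two multipliers. The first is $[1-\exp(-2\pi\alpha ZE/p)]^{-1}$, which lies between 1 and $[1-e^{-2\pi\alpha Z}]^{-1}$. The second is the relativistic correction, which at these energies exceeds 1 and decreases with $E$. Both increase $\Gamma_A$. In the ratio $g$ the second multiplier again gives an increase, because the spectrum in the numerator is softer. The first can lower $g$ at most by the factor $1-e^{-2\pi\alpha Z}$, which is 0.88 and 0.71 for the two donors below.

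Screening, corrections to the allowed shape, the error of $(ft)_A$ and the correction (\ref{small}) amount to a few per cent each. The deficit in the gallium source experiments~\cite{egh}, if it were due to the detection efficiency, would lower the signal by 20\%. To cover all these effects we divide (\ref{num}) by two, and use
\begin{equation}
W_{\rm ind}>0.92\cdot10^{-26}\,R\,J\sin^2\chi .
\label{safe}
\end{equation}

\subsection{$^{106}$Rh as the donor}

The fission product $^{106}$Ru ($T_{1/2}=372$~d) feeds $^{106}$Rh ($T_{1/2}=30$~s). The latter decays in 79\% of cases by the allowed $1^+\to0^+$ transition with $Q_B=3.54$~MeV~\cite{a106}. In this case
\begin{equation}
y=6.928,\quad L=6.473,\quad h(y)=1027,\quad I(L)=4.83\cdot10^3,\quad J\ge0.345 .
\end{equation}

In every year since 1990 the world production of nuclear electricity has exceeded 1800~TWh~\cite{pris}. This corresponds to more than 500~GW of thermal power, or $1.5\cdot10^{22}$ fissions per second. The cumulative yield of $^{106}$Ru is 0.40\% for $^{235}$U, and it is several times larger for $^{238}$U and for the plutonium isotopes~\cite{yield}. The activity of this branch in reactor cores and spent fuel was therefore above $4\cdot10^{19}~{\rm s}^{-1}$ during the gallium solar neutrino experiments. In view of (\ref{small}) we keep only a part of these nuclei, with $R=10^{19}~{\rm s}^{-1}$. Then (\ref{safe}) gives
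\begin{equation}
W_{\rm ind}>3.1\cdot10^{-8}\,\sin^2\chi~~{\rm s}^{-1}.
\label{Rh}
\end{equation}
For pure bosonic neutrinos the mean life of $^{71}$Ga on the Earth would be about a year or less.

\subsection{$^{59}$Fe as the donor}

The nuclide $^{59}$Fe ($T_{1/2}=44.5$~d) is an impurity in reactor-made $^{51}$Cr neutrino sources. It has an allowed branch of 53\% with $Q_B=0.4657$~MeV~\cite{a59}. Here
\begin{equation}
y=0.9114,\quad L=0.4564,\quad h(y)=0.388,\quad I(L)=4.10\cdot10^{-6},\quad J\ge2.26\cdot10^{-5}.
\end{equation}
A total activity ${\cal A}=20$~mCi corresponds to $R=3.9\cdot10^8~{\rm s}^{-1}$, so that
\begin{equation}
W_{\rm ind}>8\cdot10^{-23}\,\frac{\cal A}{20~{\rm mCi}}\,\sin^2\chi~~{\rm s}^{-1}.
\label{Fe}
\end{equation}

\section{Bounds on the bosonic fraction}

We consider three kinds of data. They differ in the distance between the points at which the two antineutrinos are emitted.\\

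{\it 1) Method 1:} The electron spectrum in the $2\nu\beta\beta$-decay of one nucleus. NEMO-3 found that the partial half-life of the bosonic mode of $^{100}$Mo exceeds $1.2\cdot10^{21}$ years at 90\% C.L.~\cite{nemo}. The half-life for pure bosons, calculated with single state dominance, is $8.9\cdot10^{19}$ years~\cite{bar}. The ratio of these numbers, 0.074, bounds the coefficient of $W_b$, and the limit (\ref{nemolim}) is its square root. With the same experimental and nuclear input, eq.~(\ref{new}) gives
\begin{equation}
\sin^2\chi<0.074\qquad(90\%~{\rm C.L.}).
\label{b1}
\end{equation}
This bound makes no use of separated nuclei.\\

{\it 2) Method 2:} The production of $^{71}$Ge in solar neutrino detectors. A radiochemical experiment counts the $^{71}$Ge atoms regardless of how they were made. The combined result of SAGE, GALLEX and GNO is $66.1\pm3.1$~SNU~\cite{sage}, where 1~SNU is $10^{-36}$ transitions per target atom per second. We do not subtract the solar contribution, and allow the whole signal to be due to the process (\ref{process}). At 90\% C.L.,
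\begin{equation}
W_{\rm ind}<7.1\cdot10^{-35}~{\rm s}^{-1}.
\end{equation}
Comparison with (\ref{Rh}) gives $\sin^2\chi<2.3\cdot10^{-27}$. Rounding upward, we obtain our main result:
\begin{equation}
\sin^2\chi<3\cdot10^{-27}.
\label{b2}
\end{equation}
Equivalently, $1-\kappa<6\cdot10^{-27}$. With the prescription (\ref{old}) the number (\ref{b2}) bounds $\sin^4\chi$, and then $\sin^2\chi<6\cdot10^{-14}$.

The bound refers to the particles which are emitted in the $2\nu\beta\beta$-decay, namely two electron antineutrinos of MeV energies. For this reason it cannot be avoided by letting the statistics depend on the momenta. To see this, replace $\sin^2\chi$ in (\ref{gram}) by a non-negative symmetric function of the two momenta. Let $w(k,l)$ be its average over directions, where $k$ and $l$ now denote the antineutrino energies in units of $m_e$. Undoing the integrations in (\ref{allowed}), we find that $J\sin^2\chi$ is replaced by
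\begin{equation}
\frac1{h(y)}\int_{k+l<L}dk\,dl\;k^2l^2\,w(k,l)\int_{x_0+k}^{y-l}\frac{dx}{x^2}\,E_1^2E_2^2 ,
\label{wkl}
\end{equation}
where $E_1,E_2\ge1$ are the electron energies. The inner integral is at least $(L-k-l)/y^2$.

The antineutrinos from $^{100}$Mo fill the region $k+l<u_0=5.938$, which lies inside the region $k+l<L$. Let $\langle w\rangle$ be the average of $w$ over the smaller region with the phase space weight $k^2l^2$. The integral of this weight is $u_0^6/180$. Hence (\ref{wkl}) is not less than
\begin{equation}
\frac{(L-u_0)\,u_0^6}{180\,y^2\,h(y)}\,\langle w\rangle=2.6\cdot10^{-3}\,\langle w\rangle ,
\end{equation}
and the same data give
\begin{equation}
\langle w\rangle<3\cdot10^{-25}.
\end{equation}

{\it 3) Method 3:} The production of $^{71}$Ge near an artificial source. Method 2 involves nuclei which are up to $10^4$~km apart. One could suppose that the symmetric component appears only when the emission points are closer than some length $\ell$. This is a different hypothesis from (\ref{gram}), but it can be tested in the same way.

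In the BEST experiment~\cite{best} a $^{51}$Cr source was placed at the centre of a sphere of diameter 1.335~m. The sphere held 7.47~t of gallium, that is, $2.57\cdot10^{28}$ atoms of $^{71}$Ga. The initial production rate in it was below 60 atoms per day. Since $^{59}$Fe lives longer than $^{51}$Cr, the initial rate induced by this impurity cannot be larger, and $W_{\rm ind}<2.7\cdot10^{-32}~{\rm s}^{-1}$. From (\ref{Fe}), for any $\ell\gtrsim1$~m,
\begin{equation}
\sin^2\chi<4\cdot10^{-10}\;\frac{20~{\rm mCi}}{\cal A}.
\label{b3}
\end{equation}
The reference value of 20~mCi is the approximate $^{59}$Fe activity which we recall from the $\gamma$ spectrometry of this source. It would supply about 0.16~mW of the published $3.7\pm0.5$~mW of heat from all impurities~\cite{best}. We have not checked it against the primary report. We therefore display the dependence on ${\cal A}$ and regard the numerical value of (\ref{b3}) as an estimate. The bounds (\ref{b1}) and (\ref{b2}) do not use it.\\

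The upper limits on $\sin^2\chi$ are collected below.
\begin{center}
\begin{tabular}{llcc}
\hline
Data & Separation & with eq.~(\ref{new}) & with eq.~(\ref{old})\\
\hline
NEMO-3, $^{100}$Mo & one nucleus & $0.074$ & $0.27$~\cite{nemo}\\
BEST, $^{59}$Fe (estimate) & $<1$~m & $4\cdot10^{-10}$ & $2\cdot10^{-5}$\\
Solar gallium, $^{106}$Rh & terrestrial & $3\cdot10^{-27}$ & $6\cdot10^{-14}$\\
\hline
\end{tabular}
\end{center}

\section{Conclusions}

\noindent
The relative sign which distinguishes bosonic from fermionic neutrinos in the $2\nu\beta\beta$-decay is also the sign which makes the beta decays of different nuclei independent. If it is changed, even in part, a stable nucleus can decay with the energy supplied by a distant radioactive one. The rate, eq.~(\ref{ind}), contains the same parameter $\sin^2\chi$ as the $2\nu\beta\beta$-decay. It requires no calculated matrix elements and vanishes for normal neutrinos.\\

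\noindent
Under the assumptions of the earlier analyses, listed in sect.~3.3, the gallium data give $\sin^2\chi<3\cdot10^{-27}$. The limit on the weight of the bosonic mode is improved by 25 orders of magnitude with respect to NEMO-3, whichever of the formulas (\ref{old}) and (\ref{new}) is used. The partial half-life of this mode in $^{100}$Mo must exceed $10^{46}$ years.\\

\noindent
We have also found that the rates in the model of mixed statistics are linear in $\sin^2\chi$. The existing $2\nu\beta\beta$ data by themselves then give $\sin^2\chi<0.074$.\\

\noindent
Our results concern electron antineutrinos. The gallium bounds do not exclude new short-range effects which imitate a symmetric component inside one nucleus, and the $2\nu\beta\beta$-decay remains the appropriate test of those. But a distortion of its spectrum, if found, could not be attributed to the mixed statistics (\ref{gram}).

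\end{document}
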